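\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\E{{\mathbb E}}
\newcommand\BBP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Var{\operatorname{Var}}
\newcommand\e{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\HS{\mathrm{HS}}

\begin{document}

\title{A short proof of the rate in the central limit theorem for random projections of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dedecker, Merlev\`ede and Peligrad proved that when stationary martingale differences are weighted by the coordinates of a uniform point of the sphere, the conditional law of their sum is, on average, within $O((\log n)^2/n)$ of the normal law in Kolmogorov distance. They obtained the same rate for centered and renormalized weights. We give a short proof of both statements, under a weaker summability condition. The only results that we quote are the Gaussian Poincar\'e inequality and Esseen's smoothing inequality.
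\end{abstract}

\section{Introduction}

Let $(X_k)_{k\in\mathbb Z}$ be a strictly stationary sequence of martingale differences with respect to a stationary filtration $(\mathcal F_k)_{k\in\mathbb Z}$, normalized by $\E(X_0^2)=1$. Put $X=(X_1,\dots,X_n)^t$, and draw $\theta$ uniformly on the unit sphere $S^{n-1}$, independently of the sequence. We study the projection $S_n(\theta)=\langle X,\theta\rangle$ through the random distance
\[
\kappa_\theta(P_{S_n(\theta)},P_G)=\sup_{x\in\R}\big|\BBP(S_n(\theta)\le x\mid\theta)-\BBP(G\le x)\big|\,,
\]
where $G$ has law $\mathcal N(0,1)$.

For independent variables with bounded fourth moments, Klartag and Sodin \cite{KS} showed that the mean of this distance is $O(1/n)$. Bobkov, Chistyakov and G\"otze \cite{BCG20a} then considered isotropic vectors, that is, vectors with $\E(X_iX_j)=\delta_{ij}$, satisfying the second order correlation condition
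\begin{equation}\label{cond}
\Var\Big(\sum_{i,j}a_{ij}X_iX_j\Big)\le\Lambda\sum_{i,j}a_{ij}^2\quad\text{for all real arrays }(a_{ij})\,.
\end{equation}
They obtained the rate $\Lambda(\log n)/n$ when the law of $X$ is symmetric. Without symmetry their bound contains an extra term, which comes from the linear part of the characteristic function viewed as a function of $\theta$. They control this term when $X$ satisfies a Poincar\'e inequality (see \cite[Theorem 1.1 and Proposition 10.1]{BCG20b}). For isotropic log-concave vectors, Klartag \cite{K26} recently gave a short proof of the rate $1/n$. It uses the densities of the projections and high moments of the norm of $X$, neither of which is available here.

Dedecker, Merlev\`ede and Peligrad \cite{DMP} reached the rate $(\log n)^2/n$ for martingale differences, with no symmetry and no Poincar\'e inequality. Their proof combines a smoothing lemma from \cite{BCG18}, a Lindeberg replacement by two-valued variables with prescribed moments, and an adaptation of the expansion in \cite{KS}. Centered weights require a second long series of estimates.

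Our purpose is to give a short proof of their theorem. We show that \eqref{cond} alone gives the rate for every centered isotropic vector. Since \eqref{cond} passes to orthogonal projections, centered weights then need no new estimate. The argument rests on three observations.
\begin{enumerate}
\item The Kolmogorov distance is scale invariant. Hence $\theta$ can be replaced by a standard Gaussian vector $\xi$, provided that the target law is replaced by $\mathcal N(0,|\xi|^2)$. No analysis on the sphere is needed.
\item The coordinates of $X$ are centered and orthonormal in $\mathbb L^2$. Hence Bessel's inequality bounds the linear part of the characteristic function, and symmetry plays no role.
\item With Gaussian weights, the mean square of the characteristic function is non-increasing in the frequency. Hence the estimate for low frequencies also controls the high ones.
\end{enumerate}

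Several ingredients come from earlier work. Gaussian weights go back to Sudakov \cite{Su} and von Weizs\"acker \cite{vW}. The use of a second order Poincar\'e inequality, with the Hessian controlled by \eqref{cond} up to a multiple of the identity, is the idea of \cite{BCG20a}, where it is carried out on the sphere. A direct comparison of $X$ with a Gaussian vector appears in \cite{K26}, as does the inequality $|\E(|X|^2X)|^2\le\Var(|X|^2)$, which is of the same kind as our second observation. Finally, \cite{DMP} states that \eqref{cond} holds for martingale differences under a stronger condition than ours, and also rewrites the centered weights as a uniform point of $S^{n-2}$.

Below, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm, $\|\cdot\|_p$ the norm of $\mathbb L^p$, and $\E_k=\E(\,\cdot\mid\mathcal F_k)$. We write $I_n$ for the identity matrix and $J_n$ for the $n\times n$ matrix of ones. The letter $C$ denotes a numerical constant that may change from line to line. Section \ref{Sec2} states the theorem and recalls its applications, and Section \ref{Sec3} contains the proof.

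\section{Normal approximation for weighted sums of martingale differences}\label{Sec2}

\subsection{Main result}

Suppose that $X_0\in\mathbb L^4$. We need two of the dependence coefficients of \cite{DMP}: for $v\ge1$,
\begin{align*}
\gamma_{2,2}(v)&=\sup_{\ell\ge0}\big\|X_0X_\ell\big(\E_\ell(X_{v+\ell}^2)-\E(X_{v+\ell}^2)\big)\big\|_1\,,\\
\gamma_{1,3}(v)&=\sup_{\ell\ge0}\big\|X_0\big(\E_0(X_vX_{v+\ell}^2)-\E(X_vX_{v+\ell}^2)\big)\big\|_1\,.
\end{align*}
Set $\tilde\gamma(v)=\max(\gamma_{2,2}(v),\gamma_{1,3}(v))$ and
\begin{equation}\label{defK}
K=\E(X_0^4)+2\sum_{v\ge1}\tilde\gamma(v)\,.
\end{equation}

\begin{Theorem}\label{main}
Let $(X_k)_{k\in\mathbb Z}$ be a strictly stationary sequence of martingale differences in $\mathbb L^4$, with $\E(X_0^2)=1$ and $\sum_{v\ge1}\tilde\gamma(v)<\infty$. Then, for all $n\ge2$,
\begin{equation}\label{bound1}
\E\big(\kappa_\theta(P_{S_n(\theta)},P_G)\big)\le CK\,\frac{(\log n)^2}{n}\,.
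\end{equation}
If $A=I_n-n^{-1}J_n$ and $\tilde S_n(\theta)=\langle X,A\theta\rangle/|A\theta|$, then also, for all $n\ge2$,
\begin{equation}\label{bound2}
\E\big(\kappa_\theta(P_{\tilde S_n(\theta)},P_G)\big)\le CK\,\frac{(\log n)^2}{n}\,.
\end{equation}
\end{Theorem}

Theorem 2.1 of \cite{DMP} gives these two rates under the assumption $\sum_{v\ge1}v\gamma(v)<\infty$, where $\gamma(v)$ is the maximum of $\tilde\gamma(v)$ and of two further coefficients. It is therefore contained in Theorem \ref{main}. Remark \ref{onelog} shows that a few more lines replace $(\log n)^2$ by $\log n$.

\subsection{Applications}

The applications in \cite[Section 2.2]{DMP} to strongly mixing sequences, Markov chains, ARCH models and regression use only the statement of the theorem, so they carry over unchanged. The last one explains the interest of \eqref{bound2}. Suppose that one observes $\alpha+\beta Z_i+X_i$ and $Z_i$ for $1\le i\le n$, where the $Z_i$ are iid, nondegenerate Gaussian and independent of $X$. The least squares estimator of the slope satisfies
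\[
|AZ|\,(\hat\beta-\beta)=\langle X,AZ\rangle/|AZ|\,,
\]
and $AZ/|AZ|$ has the law of $A\theta/|A\theta|$. Thus \eqref{bound2} is a Berry--Esseen bound for $\hat\beta$, conditionally on the design.

\section{Proof of Theorem \ref{main}}\label{Sec3}

Both bounds follow from the next proposition, in which no martingale structure is assumed.

\begin{Proposition}\label{prop}
Let $d\ge2$ and $\Lambda\ge2$. Let $X$ be a centered isotropic random vector in $\R^d$, with coordinates in $\mathbb L^4$, that satisfies \eqref{cond}. If $\theta$ is uniform on $S^{d-1}$ and independent of $X$, then
\[
\E\big(\kappa_\theta(P_{\langle X,\theta\rangle},P_G)\big)\le C\Lambda\,\frac{(\log d)^2}{d}\,.
\]
\end{Proposition}

\subsection{Proof of Proposition \ref{prop}}

Let $\xi$ be a standard Gaussian vector in $\R^d$, independent of $X$. We use two classical inequalities. The first is the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM}: if $h:\R^d\to\mathbb C$ is $\mathcal C^1$ with bounded gradient and $t>0$, then
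\begin{equation}\label{poincare}
\E|h(t\xi)|^2\le|\E h(t\xi)|^2+t^2\,\E|\nabla h(t\xi)|^2\,.
\end{equation}
The second is Esseen's inequality \cite[Section XVI.3, (3.13)]{Feller}: if $V$ is a centered real random variable with characteristic function $f$, and $\sigma,T>0$, then
\begin{equation}\label{esseen}
\sup_{x\in\R}|\BBP(V\le x)-\BBP(\sigma G\le x)|\le\int_0^T\big|f(t)-\e^{-\sigma^2t^2/2}\big|\frac{dt}{t}+\frac{4}{\sigma T}\,.
\end{equation}

Denote the characteristic functions of $X$ and $\xi$ by $\varphi(x)=\E\,\e^{\ii\langle x,X\rangle}$ and $\psi(x)=\e^{-|x|^2/2}$, and put
\[
u=\varphi-\psi\,,\qquad \Delta(t)=\|u(t\xi)\|_2\,.
\]
The vector $\xi$ is centered and isotropic, and it satisfies \eqref{cond} with constant $2\le\Lambda$. So every estimate that we prove for $X$ also holds for $\xi$.

\begin{Lemma}\label{lem}
If $t>0$ and $dt^4\le1/4$, then $\Delta(t)\le4\Lambda t^2$.
\end{Lemma}

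\noindent\textbf{Proof.} The function $u$ is $\mathcal C^2$ with bounded first and second derivatives. Applying \eqref{poincare} to $u$, and then to each of its partial derivatives, gives
\begin{equation}\label{three}
\Delta(t)^2\le|\E u(t\xi)|^2+t^2\,|\E\nabla u(t\xi)|^2+t^4\,\E\|\nabla^2u(t\xi)\|_{\HS}^2\,.
\end{equation}
We bound the three terms in turn.

\smallskip
\noindent\emph{The mean.} For $\lambda,y\ge0$, Taylor's formula at $y=1$ reads
\[
\e^{-\lambda y}-\e^{-\lambda}+\lambda\e^{-\lambda}(y-1)=(y-1)^2\int_0^1\lambda^2r\,\e^{-\lambda r-\lambda(1-r)y}\,dr\,.
\]
The integral lies in $[0,\lambda]$, because $\lambda r\e^{-\lambda r}\le1$. Take $\lambda=sd/2$ and $y=|X|^2/d$. This variable has mean $1$, and its variance is at most $\Lambda/d$ by \eqref{cond}. Taking expectations, we get
\begin{equation}\label{laplace}
\e^{-sd/2}\le\E\,\e^{-s|X|^2/2}\le\e^{-sd/2}+\Lambda s/2\quad\text{for all }s\ge0\,.
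\end{equation}
Integrating first with respect to $\xi$ shows that $\E\varphi(t\xi)=\E\,\e^{-t^2|X|^2/2}$. Hence \eqref{laplace}, applied to $X$ and to $\xi$, yields
\[
|\E u(t\xi)|=\big|\E\,\e^{-t^2|X|^2/2}-\E\,\e^{-t^2|\xi|^2/2}\big|\le\Lambda t^2/2\,.
\]

\noindent\emph{The gradient.} Let $W=\e^{-t^2|X|^2/2}$. Since $\nabla\psi$ is odd,
\[
\E\nabla u(t\xi)=\E\nabla\varphi(t\xi)=\ii\,\E(XW)\,.
\]
The variables $1,X_1,\dots,X_d$ are orthonormal in $\mathbb L^2$. By Bessel's inequality, followed by \eqref{laplace} with $s=2t^2$ and with $s=t^2$,
\[
|\E\nabla u(t\xi)|^2=\sum_{j=1}^d\big(\E(X_jW)\big)^2\le\E(W^2)-(\E W)^2\le\Lambda t^2\,.
\]

\noindent\emph{The Hessian.} Fix $x\in\R^d$. The matrix $B=\nabla^2\varphi(x)+\varphi(x)I_d$ has entries $b_{jk}=-\E\big((X_jX_k-\delta_{jk})\e^{\ii\langle x,X\rangle}\big)$. Condition \eqref{cond} extends to complex arrays by separating real and imaginary parts, so
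\[
\|B\|_{\HS}^2=\sum_{j,k}\overline{b_{jk}}\,b_{jk}\le\Big\|\sum_{j,k}\overline{b_{jk}}\,(X_jX_k-\delta_{jk})\Big\|_1\le\sqrt\Lambda\,\|B\|_{\HS}\,.
\]
Thus $\|B\|_{\HS}\le\sqrt\Lambda$, and the same holds with $\psi$ in place of $\varphi$. Subtracting, we obtain $\|\nabla^2u(x)\|_{\HS}\le2\sqrt\Lambda+\sqrt d\,|u(x)|$, whence
\[
\E\|\nabla^2u(t\xi)\|_{\HS}^2\le8\Lambda+2d\,\Delta(t)^2\,.
\]

With these three bounds, \eqref{three} becomes
\[
\Delta(t)^2\le(\Lambda^2/4+9\Lambda)\,t^4+2dt^4\,\Delta(t)^2\,.
\]
The lemma follows, since $2dt^4\le1/2$ and $\Lambda\ge2$. \qed

\medskip

We now pass to high frequencies. Let $\tau=2\sqrt{(\log d)/d}$. We may assume that $d\ge3$ and $d\tau^4\le1/4$. Indeed, this excludes finitely many values of $d$, and for those the bound $\kappa_\theta\le1$ suffices. If $Y$ is a copy of $X$ independent of $(X,\xi)$, then
\begin{equation}\label{monotone}
\|\varphi(t\xi)\|_2^2=\E\,\e^{\ii t\langle\xi,X-Y\rangle}=\E\,\e^{-t^2|X-Y|^2/2}\,.
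\end{equation}
So $\|\varphi(t\xi)\|_2$ is non-increasing in $t\ge0$, and so is $\|\psi(t\xi)\|_2$. Moreover, as $\tau\le1$,
\[
\|\psi(\tau\xi)\|_2=(1+2\tau^2)^{-d/4}\le\e^{-d\tau^2/4}=1/d\,.
\]
For $t\ge\tau$, it follows that
\[
\Delta(t)\le\|\varphi(\tau\xi)\|_2+\|\psi(\tau\xi)\|_2\le\Delta(\tau)+2/d\,.
\]
Together with Lemma \ref{lem}, this gives
\begin{equation}\label{allt}
\Delta(t)\le5\Lambda\min(t^2,\tau^2)\quad\text{for all }t>0\,.
\end{equation}

To conclude, realize $\theta$ as $\xi/|\xi|$. By scale invariance, $\kappa_\theta(P_{\langle X,\theta\rangle},P_G)$ is the Kolmogorov distance between the conditional law of $\langle X,\xi\rangle$ given $\xi$ and the law $\mathcal N(0,|\xi|^2)$. Their characteristic functions are $t\mapsto\varphi(t\xi)$ and $t\mapsto\psi(t\xi)$. Apply \eqref{esseen} conditionally on $\xi$, with $\sigma=|\xi|$ and $T=d$, and take expectations. Since $\E|\xi|^{-2}=1/(d-2)\le1$, we get
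\begin{equation}\label{final}
\E\big(\kappa_\theta(P_{\langle X,\theta\rangle},P_G)\big)\le\int_0^d\Delta(t)\frac{dt}{t}+\frac4d\,.
\end{equation}
By \eqref{allt}, the integral is at most $5\Lambda\tau^2\big(1/2+\log(d/\tau)\big)\le C\Lambda(\log d)^2/d$. \qed

\subsection{Proof of the upper bound \eqref{bound1}}

The vector $X=(X_1,\dots,X_n)^t$ is centered and isotropic by the martingale property. In view of Proposition \ref{prop}, it is enough to check \eqref{cond} with $\Lambda=4K$, where $K\ge1$ is defined in \eqref{defK}.

For $v\ge1$ and $\ell\ge0$, condition on $\mathcal F_0$, and use $\E(X_0)=0$ in the second line:
\begin{align*}
|\operatorname{Cov}(X_0^2,X_v^2)|&=\big|\E\big[X_0^2\big(\E_0(X_v^2)-\E(X_v^2)\big)\big]\big|\le\tilde\gamma(v)\,,\\
|\E(X_0X_vX_{v+\ell}^2)|&=\big|\E\big[X_0\big(\E_0(X_vX_{v+\ell}^2)-\E(X_vX_{v+\ell}^2)\big)\big]\big|\le\tilde\gamma(v)\,.
\end{align*}
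Consider the family $(X_i^2-1)_{i\le n}$ or, for a fixed $j$, the family $(X_iX_j)_{i<j}$. By stationarity, the Gram matrix $(g_{ik})$ of either family in $\mathbb L^2$ satisfies $|g_{ik}|\le\tilde\gamma(|i-k|)$ for $i\ne k$, and $g_{ii}\le\E(X_0^4)$. Hence $\sum_k|g_{ik}|\le K$ for each $i$. Since $2|b_ib_k|\le b_i^2+b_k^2$, we deduce that for all real $b_1,\dots,b_n$,
\begin{equation}\label{gram}
\Big\|\sum_{i=1}^nb_i(X_i^2-1)\Big\|_2^2\le K\sum_{i=1}^nb_i^2\,,\qquad
\Big\|X_j\sum_{i=1}^{j-1}b_iX_i\Big\|_2^2\le K\sum_{i=1}^{j-1}b_i^2\,.
\end{equation}
Now write
\[
\sum_{i,j=1}^na_{ij}(X_iX_j-\delta_{ij})=\sum_{i=1}^na_{ii}(X_i^2-1)+\sum_{j=2}^nD_j\,,\qquad D_j=X_j\sum_{i=1}^{j-1}(a_{ij}+a_{ji})X_i\,.
\]
The $D_j$ are martingale differences in $\mathbb L^2$, so they are orthogonal. By \eqref{gram},
\[
\Var\Big(\sum_{i,j}a_{ij}X_iX_j\Big)\le2K\sum_ia_{ii}^2+2K\sum_{i<j}(a_{ij}+a_{ji})^2\le4K\sum_{i,j}a_{ij}^2\,.
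\]
This is \eqref{cond}, and \eqref{bound1} follows. \qed

\subsection{Proof of the upper bound \eqref{bound2}}

The case $n=2$ follows from $\kappa_\theta\le1$, so let $n\ge3$. The matrix $A$ is an orthogonal projection of rank $n-1$. Hence $A=UU^t$ for some $n\times(n-1)$ matrix $U$ with $U^tU=I_{n-1}$, and
\[
\tilde S_n(\theta)=\langle X',\theta'\rangle\,,\quad\text{where }X'=U^tX\text{ and }\theta'=U^t\theta/|U^t\theta|\,.
\]
By rotation invariance, $\theta'$ is uniform on $S^{n-2}$. Also, $X'$ is centered, isotropic and independent of $\theta$. It satisfies \eqref{cond} with the same constant $4K$ as $X$, because for every real square matrix $M$ of order $n-1$,
\[
\langle MX',X'\rangle=\langle UMU^tX,X\rangle\quad\text{and}\quad\|UMU^t\|_{\HS}=\|M\|_{\HS}\,.
\]
Proposition \ref{prop} with $d=n-1$ gives \eqref{bound2}, which completes the proof of Theorem \ref{main}. \qed

\begin{Remark}\label{onelog}
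One logarithm can be removed from Proposition \ref{prop}, and hence from Theorem \ref{main}, with a small ball estimate of Bobkov, Chistyakov and G\"otze (see \cite[Section 2]{BCG20a}), whose proof we include. If $|X-Y|^2\le d/4$, then either $\max(|X|^2,|Y|^2)\le d/2$ or $\langle X,Y\rangle\ge d/8$. By Chebyshev's inequality and independence, the first event has probability at most $(4\Lambda/d)^2$. For the second, \eqref{cond} gives $\E\langle X,y\rangle^4\le(1+\Lambda)|y|^4$ for all $y\in\R^d$, and $\E|Y|^4\le(1+\Lambda)d^2$. So this event has probability at most $8^4(1+\Lambda)^2/d^2$. By \eqref{monotone},
\[
\|\varphi(t\xi)\|_2^2\le\e^{-dt^2/8}+C\Lambda^2/d^2\,,
\]
and therefore $\Delta(t)\le C\Lambda/d$ for $t\ge2\tau$. Using this bound on $[2\tau,d]$ and \eqref{allt} on $(0,2\tau]$, we see that \eqref{final} is at most $C\Lambda(\log d)/d$. In particular, Theorem 1.1 of \cite{BCG20a} holds for all centered isotropic vectors, symmetric or not.
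\end{Remark}

\end{document}
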